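\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Noether inequality for irregular threefolds]{A short proof of the Noether inequality for irregular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


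\begin{abstract}
We give a short proof of the inequality $\vol(X) \ge \frac{4}{3}p_g(X)$ of Hu and Zhang for a smooth irregular complex $3$-fold $X$ of general type. It applies when $X$ has a Gorenstein minimal model, when $q(X) \ge 2$, and when $p_g(X) \ge 12$, where previously $p_g(X) \ge 16$ was required. It also shows that equality forces $q(X) = 1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\CC$, and varieties are assumed to be projective.

\subsection{Background}
A surface $S$ of general type satisfies Noether's inequality $\vol(S) \ge 2p_g(S) - 4$. Debarre \cite{Debarre}, following work of Bombieri \cite{Bombieri}, showed that the constant term can be dropped when $S$ is irregular. In dimension three, the Noether inequality
$$
\vol(X) \ge \frac{4}{3}p_g(X) - \frac{10}{3}
$$
is due to J.~Chen, M.~Chen and C.~Jiang \cite{CCJ}, the last cases being settled in \cite{CHJ}. Hu and Zhang \cite{HZ} found the counterpart of Debarre's theorem: for an irregular $3$-fold the constant term can again be dropped, provided that $q(X) \ge 2$, or $p_g(X) \ge 16$, or $X$ has a Gorenstein minimal model.

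Their proof goes through the possible dimensions and degrees of the canonical image, and through the irregular surfaces of small volume which can occur in $X$. It builds on earlier slope and Severi type inequalities for $3$-folds, notably those of \cite{HZ1,HZ2,Jiang}. The aim of this paper is to give a direct proof, which uses none of these inequalities and no classification of surfaces.

\subsection{Main results}
The following statement contains \cite[Theorem 1.1]{HZ}.

\begin{theorem} \label{thm: main1}
Suppose that a smooth irregular $3$-fold $X$ of general type satisfies at least one of the conditions below:
\begin{itemize}
	\item [(1)] some minimal model of $X$ is Gorenstein;
	\item [(2)] $q(X) = 1$ and $p_g(X) \ge 12$;
	\item [(3)] $q(X) \ge 2$.
\end{itemize}
Then
\begin{equation} \label{eq: main}
	\vol(X) \ge \frac{4}{3}p_g(X),
\end{equation}
and equality is possible only if $q(X) = 1$.
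\end{theorem}

In \cite{HZ}, the bound in (2) is $16$, and equality is shown to imply $q(X) \le 2$. The inequality is optimal: for every $k \ge 1$ there are irregular $3$-folds with $\vol(X) = 4k$ and $p_g(X) = 3k$, by \cite[Remark 3.6]{HZ1} and \cite[Theorem 1.1]{HZ2}.

We also recover \cite[Theorem 1.2]{HZ}, in a slightly wider range. As usual, a $(1,2)$-surface is a surface of general type with $\vol = 1$ and $p_g = 2$.

\begin{theorem} \label{thm: main2}
Suppose that equality holds in \eqref{eq: main} for a smooth irregular $3$-fold $X$ of general type with $p_g(X) \ge 13$. Then $q(X) = 1$, $h^2(X, \CO_X) = 0$, and the general Albanese fibre is a $(1,2)$-surface. In particular, $\vol(X) = \frac{4}{3}\chi(\omega_X)$.
\end{theorem}

The canonical models of such $3$-folds are described in \cite[Theorem 1.3]{HZ2}. We do not treat the inequality $\vol(X) \ge 2p_g(X)$ of \cite[Theorem 1.3]{HZ}, nor the non-Gorenstein $3$-folds with $q(X) = 1$ and $p_g(X) \le 11$.

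\subsection{Sketch of the proof}
We divide the proof according to the Albanese dimension. The basic idea is to pass from $p_g$ to the bigenus $P_2$, which, unlike $p_g$, is multiplicative in \'etale covers.

\textbf{Case 1}: $\alb\dim X \ge 2$. We prove that $\vol(X) \ge \frac{3}{4}P_2(X)$ by counting lattice points in the Okounkov body of a large \'etale cover. Since $P_2(X) \ge 2p_g(X)$ outside one easy case, we get $\vol(X) \ge \frac{3}{2}p_g(X)$ for all values of $p_g(X)$ at once. The covers are those of Pardini \cite{Pardini}, and the bound on $P_2$ belongs to the family of Clifford--Severi inequalities \cite{Barja,Zhang,BPS,Jiang}. In Albanese dimension three it follows from Barja's theorem \cite{Barja}. In Albanese dimension two, the general inequality of Z.~Jiang \cite{Jiang} gives the constant $\frac{1}{2}$, which would not suffice here. The lower bound for $P_2$ adapts an argument of Ein and Lazarsfeld \cite{EL}.

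\textbf{Case 2}: $\alb\dim X = 1$. Let $F$ be a general Albanese fibre. If $K_F^2 = 1$, all estimates come from adjunction on a single surface, swept out by canonical curves of the fibres. If $K_F^2 \ge 2$, we apply Xiao's method \cite{Xiao,Ohno} to both $K_X$ and $2K_X$. Several ideas here are due to Hu and Zhang. The slope bounds $\frac{4}{3}$ and $2$, which we reprove in the form we need, and the use of the section of base points come from \cite{HZ1,HZ2}. The nefness of $K_X - \frac{e}{11}F$ in \S\ref{subsection: proof part I} was found in \cite[\S 4]{HZ}, using a theorem of Koll\'ar from \cite{CCJ}. We obtain it in one step from the cone theorem, in place of their iteration.

\subsection{Notation and conventions}
We write $P_2(X) = h^0(X, 2K_X)$. A \emph{minimal} $3$-fold has terminal, hence isolated, singularities and nef canonical divisor. A \emph{canonical model} has canonical singularities and ample canonical divisor. In either case $\vol(X) = K_X^3$, the Albanese map $a: X \to A$ is a morphism, and $P_2$, $p_g$ and $h^i(\CO)$ agree with those of a resolution. We set $\alb\dim X = \dim a(X)$ and abbreviate $q(X)$ to $q$. For a fibration over a curve, a divisor is \emph{vertical} if it is supported in fibres.

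\section{Preliminaries}

\subsection{The bicanonical system}
Let $X$ be a minimal $3$-fold of general type or a canonical model. The Kawamata--Viehweg vanishing theorem gives $H^i(X, 2K_X) = 0$ for $i > 0$. Hence $P_2(X) = \chi(\CO_X(2K_X))$ is multiplicative in \'etale covers. If $X$ is Gorenstein, the Riemann--Roch formula \cite[\S 10]{Reid} reads
\begin{equation} \label{eq: RR}
	K_X^3 = 2P_2(X) - 6\chi(\omega_X),
\end{equation}
so that $K_X^3$ is even.

\begin{lemma} \label{lem: Hopf}
If $p_g(X) \ge 1$, then $P_2(X) \ge 2p_g(X) - 1$. If the canonical image $\Sigma$ has dimension at least two, then $P_2(X) \ge 3p_g(X) - 3$.
\end{lemma}

\begin{proof}
By Hopf's lemma, the products of pairs of elements in an $r$-dimensional space of sections on a variety span a space of dimension at least $2r - 1$. This is the first claim. If $\dim \Sigma \ge 2$, a general hyperplane section of $\Sigma$ is integral and spans the hyperplane, so the quadrics restrict on it to a space of dimension at least $2p_g(X) - 3$. The quadrics containing the hyperplane give $p_g(X)$ further independent sections on $\Sigma$.
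\end{proof}

\subsection{Adjoint divisors over irrational curves}
In the next two lemmas, $B$ is a smooth curve of positive genus.

\begin{lemma} \label{lem: nef}
Let $f: V \to B$ be a fibration with $V$ normal, and let $\Delta \ge 0$ be a $\QQ$-divisor such that $K_V + \Delta$ is $\QQ$-Cartier and $f$-nef. If $(V, \Delta)$ is log canonical over a dense open subset of $B$, then $K_V + \Delta$ is nef.
\end{lemma}

\begin{proof}
By the cone theorem of Ambro and Fujino \cite[Theorem 1.1]{Fujino}, the cone $\overline{NE}(V)$ is the sum of its $(K_V + \Delta)$-nonnegative part, the image of the cone of curves of the non-lc locus, and rays spanned by rational curves. Both the non-lc locus and the rational curves lie in fibres of $f$.
\end{proof}

\begin{lemma} \label{lem: psef}
Let $T \to B$ be a fibration from a smooth surface, with general fibre $G$, and let $\Theta$ be a $\QQ$-divisor with coefficients in $[0, 1]$. If $((K_T + \Theta) \cdot G) \ge 0$, then $K_T + \Theta$ is pseudo-effective.
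\end{lemma}

\begin{proof}
After blowing up points and replacing $\Theta$ by its strict transform, we may assume that $\Theta$ has smooth support. Run the $(K_T + \Theta)$-minimal model program over $B$. By the assumption on $G$, it ends with a relative minimal model. There the log canonical divisor is nef by Lemma \ref{lem: nef}, so $K_T + \Theta$ is pseudo-effective.
\end{proof}

\subsection{Albanese fibrations over curves} \label{subsection: setting}
Let $X$ be a $3$-dimensional canonical model with $\alb\dim X = 1$ and $p_g(X) > 0$. Its Albanese map is a fibration
$$
f: X \to B
$$
onto a smooth curve of genus $q$. A general fibre $F$ has Du Val singularities, and $K_F$ is an ample Cartier divisor. We fix a rational number $\epsilon > 0$ such that $K_X - \epsilon F$ is ample, and we put
$$
\CE = f_*\omega_X, \qquad e = \deg \CE, \qquad h = h^1(B, \CE).
$$
By Fujita's theorems \cite[Theorems 2.7 and 3.1]{Fujita}, $f_*\omega_{X/B}$ is nef and has $\CO_B^{\oplus h}$ as a direct summand. Thus $\CE$ is nef and $h \le \rank \CE = p_g(F)$. Since $p_g(X) = e - (q - 1)p_g(F) + h$, we get
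\begin{equation} \label{eq: pg}
	p_g(X) \le e \quad \text{if } q \ge 2, \qquad\quad p_g(X) = e + h \quad \text{if } q = 1.
\end{equation}
Note also that $h < p_g(F)$ if $q = 1$ and $e > 0$, and that $h \le h^1(X, \omega_X)$ by the Leray spectral sequence.

\begin{lemma} \label{lem: 3pg-3}
If $q = 1$ and $h > 0$, then $P_2(X) \ge 3p_g(X) - 3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: Hopf}, we may assume that $b := p_g(X) - 1 \ge 2$ and that $|K_X|$ is composed with a pencil. An irrational pencil would be $f$ itself, and then $H^0(B, \CE)$ would generate a subsheaf of rank one. This is impossible, since $\CO_B$ is a direct summand of $\CE$ and $p_g(X) > 1$. So the pencil is a fibration $\psi: Y \to \PP^1$ on a resolution $Y$ of $X$. Let $S$ be its general fibre.

By Fujita's theorem, $\psi_*\omega_Y$ is the direct sum of $\CO(b)$ and $p_g(S) - 1$ line bundles of degree at least $-2$. If $p_g(S) \ge 2$, it follows that
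$$
P_2(X) \ge h^0(Y, K_Y + bS) \ge (2b + 1) + (b - 1) = 3b.
$$
We exclude $p_g(S) = 1$ by the computation in \cite[Proposition 5.2]{HZ}. In that case $q(S) \le 1$, because $\chi(\CO_S) > 0$. By \cite[Theorem 2.1 and Proposition 7.6]{Kollar1}, $R^1\psi_*\omega_Y$ is locally free of rank $q(S)$ and $R^2\psi_*\omega_Y = \CO(-2)$. Hence $h^1(R^1\psi_*\omega_Y) = h^2(Y, \omega_Y) = 1$, which forces $R^1\psi_*\omega_Y = \CO(-2)$. But then $h^1(Y, \omega_Y) = h^1(\CO(b)) + h^0(\CO(-2)) = 0$, contrary to $h > 0$.
\end{proof}

\section{Irregular $3$-folds of Albanese dimension at least two}

In this section $X$ is a minimal $3$-fold of general type with $\alb\dim X \ge 2$, and our goal is the following.

\begin{theorem} \label{thm: albdim 2}
We have $K_X^3 \ge \frac{3}{4}P_2(X)$ and $K_X^3 \ge \frac{3}{2}p_g(X)$.
\end{theorem}

\subsection{A lemma on convex bodies}
Let $\Lambda \subset \RR^3$ be a compact convex set, and let $\Omega_0 \subset \RR^2$ be its projection to the first two coordinates. For $x \in \Omega_0$, let $d(x)$ be the length of the fibre of $\Lambda$ over $x$. The function $d$ is concave, so the sets $\Omega_t = \{x \in \Omega_0 \mid d(x) \ge t\}$ are convex. Write $|\Omega_t|$ for their areas, and put
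$$
I = \{0, 2, 4, 5, 6, 7, \dots\}.
$$

\begin{lemma} \label{lem: convex}
If $\Omega_4 \ne \emptyset$, then $\sum_{k \in I} |\Omega_k| \le \vol(\Lambda)$.
\end{lemma}

\begin{proof}
We have $\vol(\Lambda) = \int_0^\infty |\Omega_t| \, dt$, and $|\Omega_k| \le \int_{k-1}^k |\Omega_t| \, dt$ for $k \ge 5$. By the Brunn--Minkowski inequality, $\rho_t = |\Omega_t|^{1/2}$ is concave on $[0, 4]$. Bound it from below by its chords on $[0, 2]$ and $[2, 4]$, and use $2\rho_2 \ge \rho_0 + \rho_4$. This gives
\[
\int_0^4 \rho_t^2 \, dt \ge \frac{2}{3}\left(\rho_0^2 + 2\rho_2^2 + \rho_4^2 + \rho_2(\rho_0 + \rho_4)\right) \ge \rho_0^2 + \rho_2^2 + \rho_4^2. \qedhere
\]
\end{proof}

\subsection{The bound on the bigenus}
Let $X_n \to X$ be the base change of $a: X \to A$ by multiplication by $n \gg 0$ on $A$. It is a connected \'etale cover of degree $n^{2q}$. Write $K = K_{X_n}$, and let $a_n: X_n \to A$ be the projection. Fix a very ample divisor $H$ on $A$, and choose a flag
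$$
X_n \supset T \supset C \ni p
$$
as follows: $T \in a_n^*|H|$ is general, $C$ is a connected component of a general member of $(a_n|_T)^*|H|$, and $p$ is any point. Then $T$ is a smooth irreducible surface which misses the singular points of $X_n$, and $C$ is a smooth curve on which the pluricanonical maps of large degree are birational. The pull-back of $a^*H$ to $X_n$ is numerically equivalent to $n^2T$. Therefore
$$
K^3 = n^{2q}K_X^3, \qquad (K^2 \cdot T) = c_1n^{2q-2}, \qquad (K \cdot T^2) = c_2n^{2q-4},
$$
with constants $c_1, c_2 > 0$ independent of $n$.

We note that $g(C) \ge 2$ and $(K \cdot C) \ge 2$. Indeed, in the adjunction formula $2g(C) - 2 = (K \cdot C) + (T \cdot C) + (C^2)_T$ the first term is positive and the others are nonnegative. If $\alb\dim X = 2$, the last two terms vanish. If $\alb\dim X = 3$, then $q \ge 3$ and $(K \cdot C) = (K \cdot T^2)$ tends to infinity with $n$.

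For $m \ge 1$ and $i, j \ge 0$, consider the sections of $2mK - iT$ whose restriction to $T$ vanishes to order at least $j$ along $C$. Dividing by the $j$-th power of the equation of $C$ and restricting to $C$, we obtain a space $V^m_{i,j}$ of sections of a line bundle on $C$. Clearly
$$
P_2(X_n) = \sum_{i,j} \dim V^1_{i,j}, \qquad V^m_{i,j} \cdot V^{m'}_{i',j'} \subset V^{m+m'}_{i+i',j+j'}.
$$
The \emph{Okounkov body} $\Lambda \subset \RR^3$ of $2K$ is the closure of the set of points $\frac{1}{m}(i, j, k)$, where $k$ is the vanishing order at $p$ of a nonzero element of $V^m_{i,j}$. By \cite[Theorem A]{LM}, applied on a resolution of the singular points, $\Lambda$ is compact and convex, and
$$
\vol(\Lambda) = \frac{(2K)^3}{3!} = \frac{4}{3}n^{2q}K_X^3.
$$
Intersecting effective divisors on $X_n$ with $K^2$, intersecting those on $T$ with $K$, and taking degrees on $C$, we see that $\Lambda \subset [0, \alpha] \times [0, \beta] \times [0, \gamma]$, where
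$$
\alpha = \frac{2K^3}{(K^2 \cdot T)}, \qquad \beta = \frac{2(K^2 \cdot T)}{(K \cdot C)}, \qquad \gamma = 2(K \cdot C) \le 2(K \cdot T^2).
$$
In particular, $\gamma(\alpha + \beta + 1) = O(n^{2q-2})$.

\begin{lemma} \label{lem: length}
If $V^m_{i,j} \ne 0$ and its movable part has degree $\delta$, then $\frac{1}{m}(i, j) \in \Omega_{\delta/m}$.
\end{lemma}

\begin{proof}
We may assume that $\delta > 0$. Choose $s, s' \in V^m_{i,j}$ such that the function $z = s'/s$ has degree $\delta$ on $C$. Since $[\CC(C) : \CC(z)] = \delta$ and the pluricanonical maps are birational on $C$, some $V^{m_0}_{0,0}$ contains elements $w_1, \dots, w_\delta$ which are linearly independent over $\CC(z)$. For every $N$, the $(N+1)\delta$ products $w_ks^Nz^t$ with $0 \le t \le N$ are then linearly independent in $V^{Nm+m_0}_{Ni,Nj}$. So this space has at least $(N+1)\delta$ distinct vanishing orders at $p$, and
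$$
d\left(\frac{Ni}{Nm + m_0}, \frac{Nj}{Nm + m_0}\right) \ge \frac{(N+1)\delta - 1}{Nm + m_0}.
$$
Let $N \to \infty$ and use the compactness of $\Lambda$.
\end{proof}

\begin{prop} \label{prop: P2}
We have $P_2(X) \le \frac{4}{3}K_X^3$.
\end{prop}

\begin{proof}
Take $m$ such that $|2mK|$ is base point free. Lemma \ref{lem: length} for $V^m_{0,0}$ gives $d(0, 0) \ge 2(K \cdot C) \ge 4$, so Lemma \ref{lem: convex} applies to $\Lambda$.

Suppose that $\dim V^1_{i,j} = r > 0$. By the Clifford and Riemann--Roch theorems, the movable part of $V^1_{i,j}$ has degree at least $\min\{2r - 2, r + 1\}$, which is the $r$-th element of $I$. By Lemma \ref{lem: length}, the point $(i, j)$ lies in $\Omega_k$ for at least $r$ values $k \in I$. Hence
$$
n^{2q}P_2(X) = P_2(X_n) \le \sum_{k \in I} \#(\Omega_k \cap \ZZ^2).
$$
At most $\gamma$ terms are nonzero. Each is at most the area of $\Omega_k + [0, 1]^2$, hence at most $|\Omega_k| + \alpha + \beta + 1$. By Lemma \ref{lem: convex},
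$$
n^{2q}P_2(X) \le \vol(\Lambda) + \gamma(\alpha + \beta + 1) = \frac{4}{3}n^{2q}K_X^3 + O(n^{2q-2}).
$$
Now let $n \to \infty$.
\end{proof}

\subsection{From the bigenus to the geometric genus}
For a coherent sheaf $\CG$ on $A$, put $V^i(\CG) = \{\xi \in \Pic^0(A) \mid H^i(A, \CG \otimes \xi) \ne 0\}$. Let $Y$ be a resolution of $X$, let $a$ also denote its Albanese map, and let $\CF = a_*\omega_Y$. We use the following standard facts.
\begin{itemize}
	\item [(a)] The components of $V^0(\CF)$ are translates of subtori \cite{GL}.
	\item [(b)] Every direct summand $\CG$ of $\CF$ is a GV-sheaf, that is, $V^i(\CG)$ has codimension at least $i$ for all $i$ \cite{Hacon}. Consequently, if $0$ is an isolated point of $V^0(\CG)$, then $H^q(A, \CG) \ne 0$ \cite[Proposition 3.15]{PP}.
	\item [(c)] The natural maps $H^i(A, \CF) \to H^i(Y, \omega_Y)$ are injective \cite[Theorem 3.1]{Kollar2}.
	\item [(d)] If $p_g(Y) = P_2(Y) = 1$ and $q = \dim Y$, then $Y$ is birational to an abelian variety \cite{CH}.
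\end{itemize}

\begin{prop} \label{prop: 2pg}
Either $P_2(X) \ge 2p_g(X)$, or $|K_X|$ is composed with an irrational pencil.
\end{prop}

\begin{proof}
Suppose that neither holds. By Lemma \ref{lem: Hopf}, $P_2(X) = 2p_g(X) - 1$, and either $p_g(X) = 1$ or $|K_X|$ is composed with a rational pencil. We may assume that the pencil is a fibration on $Y$. Every member of $|2K_Y|$ is then the sum of a fixed divisor and, if $p_g(X) > 1$, of fibres of the pencil. Thus the components of all members of $|2K_Y|$ fall into finitely many linear equivalence classes.

It follows that $0$ is an isolated point of $V^0(\CF)$. Otherwise, by (a), $V^0(\CF)$ would contain a subtorus of positive dimension. For $\xi$ in this subtorus, $|K_Y + \xi| + |K_Y - \xi| \subset |2K_Y|$. So the uncountably many classes $K_Y + \xi$ would lie in a finitely generated subgroup of $\Pic(Y)$.

By (b), $H^q(A, \CF) \ne 0$. Hence $a$ is surjective and $q \in \{2, 3\}$. If $q = 2$, the image of $H^2(A, \CF)$ in $H^2(Y, \omega_Y)$ has zero cup product with $H^1(Y, \CO_Y) = a^*H^1(A, \CO_A)$, because $H^3(A, \CF) = 0$. By Serre duality this image is zero, contrary to (c). If $q = 3$, the trace map gives $\CF = \CO_A \oplus \CG$, and $H^3(A, \CG) = 0$ by (c). Then $H^0(A, \CG) = 0$ by (b). So $p_g(X) = P_2(X) = 1$, contrary to (d).
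\end{proof}

\subsection{Proof of Theorem \ref{thm: albdim 2}}
By Propositions \ref{prop: P2} and \ref{prop: 2pg}, only the second inequality for an irrational pencil remains, and here we argue as in \cite[\S 3]{HZ}. The pencil factors through $a$, so it is a fibration on $X$. Its general fibre $S$ is a smooth minimal surface of general type. It is irregular, since $a$ does not contract it to a point, and so $K_S^2 \ge 2$ by \cite[Lemma 14]{Bombieri}. As the base has positive genus, the movable part of $|K_X|$ consists of at least $p_g(X)$ fibres. Thus $K_X^3 \ge p_g(X)K_S^2 \ge 2p_g(X)$. \qed

\section{Irregular $3$-folds of Albanese dimension one: Part I}

We keep the notation of \S\ref{subsection: setting}, and assume in this section that $K_F^2 = 1$. By Noether's inequality, $p_g(F)$ is $1$ or $2$.

\begin{theorem} \label{thm: part I}
Suppose that $K_F^2 = 1$.
\begin{itemize}
	\item [(1)] We have $K_X^3 \ge \frac{4}{3}e$, with strict inequality unless $q = 1$ and $p_g(F) = 2$.
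	\item [(2)] If $q = 1$, $e > 0$ and $h > 0$, then $h = 1$ and $K_X^3 \ge \frac{16}{11}e$. If moreover $X$ is Gorenstein, then $K_X^3 \ge \frac{4}{3}(e + 1)$.
\end{itemize}
\end{theorem}

\subsection{A surface swept out by canonical curves}
Let $\CL \subset \CE$ be any line subbundle, and let $\ell$ be its degree. It defines an effective $\QQ$-Cartier divisor $D \equiv K_X - \ell F$ with $D|_F \in |K_F|$. As $K_F$ is ample and Cartier with $K_F^2 = 1$, every member of $|K_F|$ is integral. So $D = D_0 + D'$, where $D_0$ is prime and $D' \ge 0$ is vertical.

Let $T$ be the minimal resolution of the normalization of $D_0$, let $G$ be a general fibre of $T \to B$, and let $L$ be the pull-back of $K_X$ to $T$. Then $(L \cdot G) = 1$ and
\begin{equation} \label{eq: K3}
	K_X^3 = \ell + L^2 + (K_X^2 \cdot D').
\end{equation}
By adjunction, the pull-back of $K_X + D$ to $T$ is
\begin{equation} \label{eq: adjunction}
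	K_T + \Delta \equiv 2L - \ell G,
\end{equation}
where $\Delta$ is an effective $\QQ$-divisor. Indeed, the different on the normalization is effective \cite[\S 4.1]{Kollar3}, and effectivity persists on the minimal resolution by the negativity lemma.

\begin{prop} \label{prop: c}
If $K_X - cF$ is nef for some $c \in \QQ$, then $K_X^3 \ge \frac{4}{3}(\ell + c)$.
\end{prop}

\begin{proof}
The divisor $N = L - cG$ is nef. For any ample $\QQ$-divisor $H$ on $T$, choose $\Theta \sim_{\QQ} N + H$ with coefficients in $[0, 1]$ and with no component in common with $\Delta$. Let $\Delta_1 \le \Delta$ be obtained by lowering every coefficient greater than $1$ to $1$. If $\Delta - \Delta_1$ is vertical, then $((K_T + \Delta_1) \cdot G) = 2$. If not, then $(\Delta_1 \cdot G) \ge 1$ and $((K_T + \Delta_1) \cdot G) \ge -1$. Since $(\Theta \cdot G) > 1$, Lemma \ref{lem: psef} shows in both cases that $K_T + \Delta_1 + \Theta$ is pseudo-effective.

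Letting $H \to 0$, we find that $K_T + \Delta + N \equiv 3L - (\ell + c)G$ is pseudo-effective. Its intersection number with $N$ is $3L^2 - \ell - 4c$, which is therefore nonnegative. We conclude by \eqref{eq: K3}.
\end{proof}

Suppose now that $p_g(F) = 2$. Two distinct members of $|K_F|$ have intersection number one. So they meet transversally at a single point, which is a smooth point of $F$ and of both curves. Lift local generators of the line bundle $\CE/\CL$ to local sections of $\CE$, and pull the corresponding $\QQ$-Cartier divisors back to $T$. The result does not depend on the lifts, since the sections of $\CL$ vanish on $D_0$. We obtain an effective $\QQ$-divisor
\begin{equation} \label{eq: Gamma}
	\Gamma + V \equiv L - (e - \ell)G,
\end{equation}
where $\Gamma$ is the section of $T \to B$ given by the base point of $|K_F|$, and $V \ge 0$ is vertical. Both $X$ and $D$ are smooth at a general point of the image of $\Gamma$, so $\Gamma$ is not a component of $\Delta$.

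\begin{prop} \label{prop: Gamma}
If $p_g(F) = 2$, then
$$
K_X^3 = e + (L \cdot \Gamma) + (L \cdot V) + (K_X^2 \cdot D') \quad \text{and} \quad 3(L \cdot \Gamma) \ge e + 2q - 2.
$$
\end{prop}

\begin{proof}
For the equality, intersect \eqref{eq: Gamma} with $L$ and use \eqref{eq: K3}. For the inequality, add \eqref{eq: adjunction} to \eqref{eq: Gamma} and intersect with $\Gamma$:
\[
3(L \cdot \Gamma) - e = ((K_T + \Gamma) \cdot \Gamma) + ((\Delta + V) \cdot \Gamma) \ge 2q - 2. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: part I}} \label{subsection: proof part I}
If $p_g(F) = 1$, then (1) follows from Proposition \ref{prop: c} with $\CL = \CE$ and $c = \epsilon$. If $p_g(F) = 2$, it follows from Proposition \ref{prop: Gamma}.

In (2) we have $0 < h < p_g(F) \le 2$. Thus $\CE = \CO_B \oplus \CL$ with $\deg \CL = e$, and we use this $\CL$. By Koll\'ar's theorem \cite[Theorem A.1]{CCJ}, an effective $\QQ$-divisor which is $\QQ$-linearly equivalent to the canonical divisor of a minimal $(1,2)$-surface has log canonical threshold at least $\frac{1}{10}$. The minimal resolution of $F$ is crepant, so $(F, \frac{1}{10}D|_F)$ is log canonical. Hence $(X, \frac{1}{10}D)$ is log canonical over a dense open subset of $B$. By Lemma \ref{lem: nef}, the $f$-ample divisor
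$$
K_X + \frac{1}{10}D \equiv \frac{11}{10}\left(K_X - \frac{e}{11}F\right)
$$
is nef. Proposition \ref{prop: c} now gives $K_X^3 \ge \frac{4}{3}\left(e + \frac{e}{11}\right) = \frac{16}{11}e$.

Finally, let $X$ be Gorenstein. The summand $\CO_B$ defines a Cartier divisor $D_1 \in |K_X|$ whose pull-back to $T$ is $\Gamma + V$. So $(L \cdot V)$ and $(K_X^2 \cdot D')$ are nonnegative integers. If one of them is positive, Proposition \ref{prop: Gamma} gives $3K_X^3 \ge 4e + 3$. As $K_X^3$ is even, $3K_X^3 \ge 4e + 4$, as required.

Suppose that both are zero. Since $K_X$ is ample, $D' = 0$ and $V$ is contracted in $X$. The complete intersection $Z = D \cap D_1$ is then supported on the image of $\Gamma$, which is a section of $f$. Being Cohen--Macaulay and generically reduced, $Z$ is reduced, so $Z \cong B$. Adjunction gives
$$
0 = \deg \omega_Z = ((K_X + D + D_1) \cdot Z) = 3(L \cdot \Gamma) - e.
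$$
Thus $K_X^3 = \frac{4}{3}e$ by Proposition \ref{prop: Gamma}, which contradicts $K_X^3 \ge \frac{16}{11}e$. \qed

\section{Irregular $3$-folds of Albanese dimension one: Part II}

We turn to the remaining fibres, still with the notation of \S\ref{subsection: setting}.

\begin{theorem} \label{thm: part II}
Suppose that $K_F^2 \ge 2$.
\begin{itemize}
	\item [(1)] We have $K_X^3 > \frac{4}{3}e$.
	\item [(2)] If $q = 1$ and $h > 0$, then $K_X^3 > 2e$.
	\item [(3)] If $q = 1$ and $K_F^2 \ge 8$, then $K_X^3 > \frac{1}{2}P_2(X)$.
\end{itemize}
\end{theorem}

\subsection{Linear systems on the fibre}
Let $\sigma: F' \to F$ be a resolution, and write $k = K_F^2 \ge 2$.

\begin{lemma} \label{lem: surface}
Consider a subspace of $H^0(F', mK_{F'})$ of dimension $r \ge 2$ whose movable part $M$ is base point free. Put $d = (\sigma^*K_F \cdot M)$.
\begin{itemize}
	\item [(1)] If $m = 1$, then $d \ge r$, except possibly when $k = d = 2$ and $r = p_g(F) = 3$.
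	\item [(2)] If $m = 2$ and $k \ge 8$, then $d \ge r$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the system is composed with a pencil. Then $M \equiv bC$ with $b \ge r - 1$, where $C$ is a general member of the pencil. If $(\sigma^*K_F \cdot C) = 1$, the image of $C$ in the minimal model has odd, hence positive, self-intersection. This contradicts the Hodge index theorem, as $k \ge 2$. So $d \ge 2(r - 1) \ge r$.

Otherwise $r \ge 3$, and a general $C \in |M|$ is a smooth irreducible curve with $M^2 \le 2g(C) - 2$. Clifford's theorem gives $M^2 \ge 2r - 4$. By the Hodge index theorem,
$$
d^2 \ge k(2r - 4).
$$
If $m = 1$, Noether's inequality gives $k \ge 2p_g(F) - 4 \ge 2r - 4$. So $d \ge 2r - 4$, which settles the case $r \ge 4$. For $r = 3$ we have $d^2 \ge 2k$, and (1) follows. If $m = 2$, then $r \le k + \chi(\CO_F) \le \frac{3}{2}k + 3$, again by Noether's inequality. For $r \le 15$ we get $d^2 \ge 8(2r - 4) > (r - 1)^2$. For $r > 15$ we get $d^2 \ge \frac{4}{3}(r - 3)(r - 2) > (r - 1)^2$. This proves (2).
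\end{proof}

\subsection{Proof of Theorem \ref{thm: part II}}
Take $m = 1$ for (1) and (2), and $m = 2$ for (3). Let $\CF = f_*\CO_X(mK_X)$. If $m = 1$, then $\CF = \CE$ is nef of degree $e$. If $m = 2$ and $q = 1$, then $H^1(B, \CF) \subset H^1(X, 2K_X) = 0$, so $\CF$ is nef of degree $P_2(X)$.

Let $0 \subsetneq \CF_1 \subsetneq \dots \subsetneq \CF_l = \CF$ be the Harder--Narasimhan filtration. Put $r_i = \rank \CF_i$, and let $\mu_1 > \dots > \mu_l \ge 0$ be the slopes of the successive quotients. With $\mu_{l+1} = 0$, we have
$$
\deg \CF = \sum_{i=1}^l r_i(\mu_i - \mu_{i+1}).
$$
Choose a resolution $\pi: Y \to X$ on which each $\CF_i$ generates an invertible subsheaf $\CO_Y(M_i)$ of $\omega_Y^{\otimes m}$, and let $F'$ be a general fibre of $Y \to B$. Then
$$
M_1 \le \dots \le M_l \le M_{l+1} := m\pi^*K_X,
$$
and each $N_i = M_i - \mu_iF'$ is nef by \cite[Corollary 3.5]{Miyaoka}. The numbers $d_i = (\pi^*K_X \cdot M_i \cdot F')$ are nondecreasing, and $d_{l+1} = mK_F^2$.

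The divisor $H = \pi^*(K_X - \epsilon F)$ is nef, and $N_{i+1} - N_i - (\mu_i - \mu_{i+1})F'$ is effective. Hence
$$
(H \cdot N_{i+1}^2) - (H \cdot N_i^2) = \left(H \cdot (N_{i+1} + N_i) \cdot (N_{i+1} - N_i)\right) \ge (d_i + d_{i+1})(\mu_i - \mu_{i+1}).
$$
Summing over $i$, we obtain
\begin{equation} \label{eq: Xiao}
	m^2K_X^3 > (H \cdot N_{l+1}^2) \ge \sum_{i=1}^l (d_i + d_{i+1})(\mu_i - \mu_{i+1}).
\end{equation}

By Lemma \ref{lem: surface}, $d_i + d_{i+1} \ge 2r_i$ for all $i$, with one possible exception. This includes the case $r_1 = 1$, because $d_2 \ge 2$. The exception is $m = 1$, $i = l$ and $r_l = 3$, where we still have $d_l + d_{l+1} \ge 4 = \frac{4}{3}r_l$. So \eqref{eq: Xiao} gives (1) and (3). In (2), $\CO_B$ is a direct summand of $\CE$. Thus $\mu_l = 0$, the exceptional term does not contribute, and $K_X^3 > 2e$. \qed

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm: main1}} \label{subsection: final}
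We may assume that $p_g(X) > 0$. If $\alb\dim X \ge 2$, then \eqref{eq: main} holds strictly by Theorem \ref{thm: albdim 2}. So let $\alb\dim X = 1$, and replace $X$ by its canonical model, which is Gorenstein under condition (1).

If $q \ge 2$, or if $q = 1$ and $h = 0$, then $p_g(X) \le e$ by \eqref{eq: pg}. Theorems \ref{thm: part I}\,(1) and \ref{thm: part II}\,(1) give \eqref{eq: main}, with strict inequality unless $q = 1$ and $F$ is a $(1,2)$-surface.

From now on $q = 1$ and $h > 0$, so that $p_g(X) = e + h$. If $K_F^2 = 1$ and $e > 0$, then Theorem \ref{thm: part I}\,(2) gives \eqref{eq: main} when $X$ is Gorenstein. It also gives
$$
K_X^3 \ge \frac{16}{11}\left(p_g(X) - 1\right) = \frac{4}{3}p_g(X) + \frac{4}{33}\left(p_g(X) - 12\right),
$$
which proves \eqref{eq: main} for $p_g(X) \ge 12$, with strict inequality for $p_g(X) \ge 13$. In all remaining cases we have
$$
K_X^3 > 2e.
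$$
This is Theorem \ref{thm: part II}\,(2) if $K_F^2 \ge 2$, and it is trivial if $e = 0$.

\textbf{Case 1}: $X$ is Gorenstein. By parity, $K_X^3 \ge 2e + 2$. Moreover, $\chi(\omega_X) = p_g(X) - h^1(X, \omega_X) \le e$. So \eqref{eq: RR} and Lemma \ref{lem: 3pg-3} give $K_X^3 \ge 6h - 6$. Therefore
$$
3K_X^3 \ge 2(2e + 2) + (6h - 6) = 4p_g(X) + 2(h - 1) \ge 4p_g(X).
$$

\textbf{Case 2}: $p_g(X) \ge 12$. If $e \ge 2h$, then $K_X^3 > 2e \ge \frac{4}{3}p_g(X)$. Otherwise $3h > p_g(X)$, so $h \ge 5$. Then $p_g(F) \ge 6$, since either $e > 0$ and $p_g(F) > h$, or $e = 0$ and $p_g(F) \ge h \ge 12$. Noether's inequality gives $K_F^2 \ge 8$. By Theorem \ref{thm: part II}\,(3) and Lemma \ref{lem: 3pg-3},
$$
K_X^3 > \frac{1}{2}P_2(X) \ge \frac{3}{2}\left(p_g(X) - 1\right) \ge \frac{4}{3}p_g(X).
$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm: main2}}
For $p_g(X) \ge 13$, the argument in \S\ref{subsection: final} gives a strict inequality unless $q = 1$, $h = 0$ and $F$ is a $(1,2)$-surface. In that case $q(F) = 0$ by \cite[Lemma 14]{Bombieri}, so the torsion free sheaf $R^1f_*\omega_X$ vanishes \cite[Theorem 2.1]{Kollar1}. Hence $h^2(X, \CO_X) = h^1(X, \omega_X) = h = 0$, and $\chi(\omega_X) = p_g(X)$. \qed

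\end{document}
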